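\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\cc{{\mathcal C}}
\def\cf{{\mathcal F}}
\def\ci{{\mathcal I}}
\def\cj{{\mathcal J}}
\def\cam{{\mathcal M}}
\def\cw{{\mathcal W}}
\def\ga{{\mathfrak A}}
\def\bc{{\mathbb C}}
\def\bn{{\mathbb N}}
\def\br{{\mathbb R}}
\def\eps{\varepsilon}
\def\dom{\operatorname{dom}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\title[Boundary values and implementations]{Boundary Values and Implementations of Unbounded Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed symmetric operator $S$ we construct two *-representations of the algebra of operators which have a bounded commutator with $S$. Their common kernel consists exactly of the operators which map $\dom S^*$ into $\dom S$, and these operators satisfy a Hardy inequality. This answers a question of Forsyth, Goffeng, Mesland and Rennie on relative spectral triples.

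We solve the approximation problem of Kissin and Shulman: for every $S$, all the differential Schatten algebras $\cc_S^{p,q}$ have approximate identities of finite rank operators. It follows that the closed *-derivations of the compact operators are classified by the closed symmetric operators, up to real additive constants.

We also construct a closed *-derivation of an AF-algebra which is implemented by a symmetric operator, but not by any maximal dissipative operator.
\end{abstract}

\maketitle

\section*{Introduction}

The simplest symmetric operator which is not self-adjoint is $S=\frac1i\frac{d}{dx}$ on $L^2(0,\infty)$. Its domain is the Sobolev space $H^1_0$, and that of its adjoint is $H^1$. A bounded Lipschitz function $f$ preserves both spaces, and its boundary value $f(0)$ can be found in two ways. It is the scalar by which $f$ acts on $H^1/H^1_0$. It is also the limit for $t\to\infty$ of $\la e_t,fe_t\ra$, where $e_t(x)=\sqrt{2t}\,e^{-tx}$ spans the kernel of $S^*-it$. The first description relates to boundary conditions, while the second shows that the boundary value is continuous for the operator norm. We will show that the second description makes sense for every symmetric operator, and we will find out how much of its agreement with the first survives. The setting is the following.

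\begin{Dfn}\label{basic}
Let $S$ be a closed, densely defined symmetric operator on a Hilbert space $H$.
\begin{itemize}
\item[(i)] The algebra $\ca_S$ consists of those $a$ in $B(H)$ for which $a$ and $a^*$ preserve $\dom S$, and $i(Sa-aS)$ extends to an operator $\delta(a)=\delta_S(a)$ in $B(H)$.
\item[(ii)] The ideal $\ci_S$ consists of those $a$ in $\ca_S$ which map $\dom S^*$ into $\dom S$, and $\Phi_S$ is the ideal of finite rank operators in $\ca_S$.
\item[(iii)] A closed, densely defined operator $T$ implements a derivation $\partial$ if each $a$ in $\dom\partial$ preserves $\dom T$, and $\partial(a)=i(Ta-aT)$ on $\dom T$.
\end{itemize}
\end{Dfn}

Bratteli and Robinson showed in 1975 that every closed *-derivation of the algebra $\cc(H)$ of compact operators is implemented by a symmetric operator $S$, see \cite{BR1,BR2}. This falls short of a classification. It places the domain of the derivation between $\cf_S$, the closure of $\Phi_S$ in the norm $\|a\|+\|\delta(a)\|$, and the algebra $\cj_S$ of all compact $a$ in $\ca_S$ with $\delta(a)$ compact, but it does not tell whether these two algebras agree.

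Kissin and Shulman studied this in \cite{KS1,KS2,KS3}, in the last paper for all the algebras $\cc^{p,q}_S$, where $a$ and $\delta(a)$ are required to lie in the Schatten classes $\cc^p$ and $\cc^q$. For self-adjoint $S$ they proved that $\cc^{p,q}_S$ has an approximate identity in $\Phi_S$, and that $\ca_S$ is the second dual of $\cf_S$. For non-self-adjoint $S$ they proved that there is no bounded approximate identity, and that {\em products} of two elements can be approximated from $\Phi_S$. For general $S$ they left undecided whether {\em every} element can be approximated. Theorem \ref{approx} shows that this is so for all $S$, $p$ and $q$. The classification is then Theorem \ref{classify}, and Theorem \ref{dual} identifies the second dual of $\cf_S$ in general.

A second problem concerns the other implementations of a derivation. The algebra $\ca_S$ acts on $\dom S^*/\dom S$ by a representation $\pi_S$, which is symmetric for an indefinite inner product. When $S$ is maximal symmetric the inner product is definite, and this is the representation used by Powers in \cite{Po}. The indefinite case has been studied by Kissin, Jorgensen--Price and Kissin--Shulman \cite{Ki1,Ki2,JP,KSb}. The operator $S$ always has maximal dissipative extensions, that is, extensions $T$ for which $iT$ generates a contraction semigroup. The problem is whether some maximal dissipative operator implements the derivation. This is an invariant subspace problem for $\pi_S$, of the kind considered by Phillips \cite{Ph}. The answer is positive when one of the deficiency indices is finite, see \cite{KLS,KSb}, and as far as we know the general case has remained open. Theorem \ref{noimpl} gives a negative answer. In that example every implementation has empty resolvent set.

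We now describe the general construction. Let $P_t$ be the projection onto $\ker(S^*-it)$. Parallel transport gives isometries $V_t$ of $\ker(S^*\mp i)$ onto these spaces, for $\pm t>0$. The compression $V_t^*aV_t$ turns out to move with a speed of order $t^{-2}$, so the limits
\begin{displaymath}
\rho_\pm(a)\,:=\,\lim_{t\to\pm\infty}V_t^*aV_t
\end{displaymath}
exist. They are ordinary *-representations, and Theorem \ref{trace} says that
\begin{displaymath}
\pi_S(a)=0\iff\rho_\pm(a)=0\iff \forall t\ne 0:\ \|aP_t\|\le 3\|\delta(a)\|/|t|.
\end{displaymath}
One may think of $P_t$ as looking at the points within distance $1/|t|$ of the boundary, and the last condition is then a Hardy inequality. So the two descriptions of the boundary value always have the same kernel. They need not be similar, since in the example of Theorem \ref{noimpl} the representation $\pi_S$ is irreducible and unbounded for the operator norm.

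The construction also works in Hilbert C*-modules. We use this in the last section to answer a question which Forsyth, Goffeng, Mesland and Rennie raised in \cite{FGMR}.

\section{A family of deficiency spaces associated to a symmetric operator}

We fix $S$ as in Definition \ref{basic}. In this section and the next, $H$ may also be a Hilbert C*-module. In that case $S$ is assumed to be regular, and $B(H)$ denotes the adjointable operators. Inner products are linear in the second variable.

For $a$ in $\ca_S$ and $u,v$ in $\dom S$ we have
\begin{equation}\label{weak}
\la u,\delta(a)v\ra=i\la Su,av\ra-i\la u,aSv\ra .
\end{equation}
So $\ca_S$ is a *-algebra and $\delta(a^*)=\delta(a)^*$. The derivation $\delta$ is closed because $S$ is. By pairing the identity $a^*Su=Sa^*u+i\delta(a^*)u$ with a vector $\xi$ in $\dom S^*$, we find that $a\xi\in\dom S^*$ and
\begin{equation}\label{adj}
S^*a\xi=aS^*\xi-i\delta(a)\xi .
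\end{equation}

For a real $t\neq0$ put $R_t:=(S^*S+t^2)^{-1}$. We recall that $R_t^{1/2}$ has range $\dom S$, and that $SR_t^{1/2}$ is an element of $B(H)$ with $(SR_t^{1/2})^*SR_t^{1/2}=I-t^2R_t$. For modules this is in \cite[Chapters 9 and 10]{La}. Since $S$ is symmetric,
\begin{displaymath}
\la (S+it)u,(S+it)u\ra=\la Su,Su\ra+t^2\la u,u\ra .
\end{displaymath}
Hence $U_t:=(S+it)R_t^{1/2}$ is an isometry in $B(H)$ with the same range as $S+it$.

\begin{Dfn}
For real $t\ne0$ we define
\begin{displaymath}
N_t:=\ker(S^*-it),\qquad P_t:=I-U_tU_t^*,\qquad G_t:=R_t^{1/2}U_t^* .
\end{displaymath}
\end{Dfn}

\noindent
Then $P_t$ is the projection onto $N_t$, the range of $G_t$ is $\dom S$, and
\begin{equation}\label{G}
(S+it)G_t=I-P_t,\qquad G_tP_t=0,\qquad G_tG_t^*=R_t\le t^{-2}I .
\end{equation}

\begin{Lemma}\label{P}
The projections $P_t$ have the following properties.
\begin{itemize}
\item[(i)] For each $\xi$ in $H$, $P_t\xi\to0$ for $|t|\to\infty$.
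\item[(ii)] The map $t\mapsto P_t$ is smooth in norm, and $P_t'=i(G_t^*P_t-P_tG_t)$.
\item[(iii)] For each $a$ in $\ca_S$, $(I-P_t)aP_t=-iG_t^*\delta(a)P_t$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $u$ in $\dom S$ we have $P_t(S+it)u=0$, so $\|P_tu\|\le\|Su\|/|t|$. Since $\dom S$ is dense, (i) follows.

The operator $Y_h:=U_t+ihR_t^{1/2}$ has the same range as $S+i(t+h)$. For small real $h$ the operator $Y_h^*Y_h$ is invertible, so $I-P_{t+h}=Y_h(Y_h^*Y_h)^{-1}Y_h^*$ depends smoothly on $h$. We differentiate $P_{t+h}Y_h=0$ at $h=0$ and multiply by $U_t^*$ from the right. This gives $P_t'(I-P_t)=-iP_tG_t$. Any differentiable path of projections satisfies $P'=P'(I-P)+(I-P)P'$, and (ii) follows.

The first identity in (\ref{G}) shows that $G_t^*(S^*-it)\eta=(I-P_t)\eta$ for $\eta$ in $\dom S^*$. For $\xi$ in $N_t$ we have $(S^*-it)a\xi=-i\delta(a)\xi$ by (\ref{adj}). The choice $\eta=a\xi$ gives (iii).
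\end{proof}

We will also need von Neumann's decomposition of $\dom S^*$. We include the proof, since it has to cover the module case.

\begin{Lemma}\label{vN}
For $\xi$ in $\dom S^*$ put $\xi_t:=\frac1{2it}P_t(S^*+it)\xi$. Then $\xi-\xi_t-\xi_{-t}$ belongs to $\dom S$, and $\xi_t\to0$ for $|t|\to\infty$.
\end{Lemma}

\begin{proof}
Put $u:=G_t(S^*+it)\xi\in\dom S$. By (\ref{G}),
\begin{displaymath}
(S^*+it)\xi=(S+it)u+2it\xi_t=(S^*+it)(u+\xi_t),
\end{displaymath}
so $\eta:=\xi-u-\xi_t$ lies in $N_{-t}$. The operator $P_{-t}(S^*-it)$ vanishes on $u$ and on $\xi_t$, and it maps $\eta$ to $-2it\eta$. Hence $\eta=\xi_{-t}$. The last statement follows from Lemma \ref{P} (i).
\end{proof}

We identify the spaces $N_t$ with each other by Kato's method \cite[II.4.2]{Ka}. On each half line let $Z_t$ solve $Z_t'=[P_t',P_t]Z_t$ with $Z_{\pm1}=I$. The coefficient is skew-adjoint, so $Z_t$ is unitary, and differentiation shows that $Z_t^*P_tZ_t$ is constant.

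\begin{Dfn}
For $\pm t>0$ the isometry $V_t:N_{\pm1}\to H$ is the restriction of $Z_t$ to $N_{\pm1}$.
\end{Dfn}

\begin{Prop}\label{deriv}
For any $a$ in $\ca_S$,
\begin{displaymath}
\frac{d}{dt}\,V_t^*aV_t=-V_t^*\big(R_t\delta(a)+\delta(a)R_t\big)V_t .
\end{displaymath}
\end{Prop}

\begin{proof}
We have $V_tV_t^*=P_t$, so Lemma \ref{P} (ii) and (\ref{G}) give $V_t'=iG_t^*V_t$. The derivative is therefore $V_t^*(-iG_ta+iaG_t^*)V_t$. By Lemma \ref{P} (iii) and (\ref{G}),
\begin{displaymath}
G_taP_t=G_t(I-P_t)aP_t=-iR_t\delta(a)P_t .
\end{displaymath}
The adjoint of this identity for $a^*$ reads $P_taG_t^*=iP_t\delta(a)R_t$. We insert both, and the formula results.
\end{proof}

\section{On the limits of $V_t^*aV_t$}

The derivative above has norm at most $2\|\delta(a)\|t^{-2}$, so it is integrable at infinity.

\begin{Thm}\label{rep}
For each $a$ in $\ca_S$ the limits $\rho_\pm(a):=\lim_{t\to\pm\infty}V_t^*aV_t$ exist in norm. The maps $\rho_\pm$ are unital *-representations of $\ca_S$ on $N_{\pm1}$. They satisfy $\|\rho_\pm(a)\|\le\|a\|$, and for $\pm t>0$
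\begin{equation}\label{inter}
\|aV_t-V_t\rho_\pm(a)\|\le 3\|\delta(a)\|/|t| .
\end{equation}
\end{Thm}

\begin{proof}
The limits exist by Proposition \ref{deriv}. As limits of compressions, the maps $\rho_\pm$ are linear, unital, contractive and *-preserving. We split $aV_t$ by means of $P_t$, and get from Lemma \ref{P} (iii) and Proposition \ref{deriv}
\begin{equation}\label{formula}
\begin{split}
aV_t-V_t\rho_\pm(a)=&-iG_t^*\delta(a)V_t\\
&+V_t\int_t^{\pm\infty}V_s^*\big(R_s\delta(a)+\delta(a)R_s\big)V_s\,ds .
\end{split}
\end{equation}
This proves (\ref{inter}). Finally, (\ref{inter}) for $b$ shows that $V_t^*abV_t-V_t^*aV_t\rho_\pm(b)\to0$, so $\rho_\pm(ab)=\rho_\pm(a)\rho_\pm(b)$.
\end{proof}

\begin{Thm}\label{trace}
For $a$ in $\ca_S$ the following are equivalent.
\begin{itemize}
\item[(i)] $a\,\dom S^*\subseteq\dom S$.
\item[(ii)] $\rho_+(a)=0$ and $\rho_-(a)=0$.
\item[(iii)] $\|aP_t\|\le3\|\delta(a)\|/|t|$ for all real $t\neq0$.
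\end{itemize}
\end{Thm}

\begin{proof}
Assume (i), and let $\xi\in N_t$. Then $a\xi\in\dom S$, so by (\ref{adj})
\begin{displaymath}
0=P_t(S+it)a\xi=2itP_ta\xi-iP_t\delta(a)\xi .
\end{displaymath}
Hence $\|P_taP_t\|\le\|\delta(a)\|/|2t|$, and (ii) holds. By (\ref{inter}), (ii) implies (iii).

Assume (iii), and let $\xi\in\dom S^*$. In the notation of Lemma \ref{vN},
\begin{displaymath}
\|S^*a\xi_t\|=\|itaP_t\xi_t-i\delta(a)\xi_t\|\le4\|\delta(a)\|\,\|\xi_t\|\to0
\end{displaymath}
for $|t|\to\infty$. So the vectors $a(\xi-\xi_t-\xi_{-t})$, which lie in $\dom S$, converge to $a\xi$ in the graph norm. As $S$ is closed, (i) follows.
\end{proof}

\begin{Cor}\label{closed}
The ideal $\ci_S$ is self-adjoint, and it is closed in $\ca_S$ for the operator norm. If $H$ is a Hilbert space, then $\ci_S$ contains every compact operator in $\ca_S$.
\end{Cor}

\begin{proof}
The ideal is the kernel of the contractive *-representation $\rho_+\oplus\rho_-$. For a compact $a$ we have $\|P_ta\|\to0$ by Lemma \ref{P} (i), so $\rho_\pm(a)=0$.
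\end{proof}

\section{Applications to the compacts and their closed derivations}

In this section and the next, $H$ is a Hilbert space. We let $|u\ra\la v|$ denote the operator $\xi\mapsto\la v,\xi\ra u$. If $a$ in $\ca_S$ has finite rank, then $aH=a\,\dom S\subseteq\dom S$, and likewise for $a^*$. So $\Phi_S$ is spanned by the operators $|u\ra\la v|$ with $u,v$ in $\dom S$.

\begin{Dfn}
Let $1\le p,q\le\infty$, and let $\cc^p$ be the Schatten class, with $\cc^\infty=\cc(H)$. The Banach *-algebra $\cc_S^{p,q}$ and its norm are given by
\begin{displaymath}
\cc_S^{p,q}:=\{a\in\ca_S\cap\cc^p\,|\,\delta(a)\in\cc^q\},\qquad \|a\|_{p,q}:=\|a\|_p+\|\delta(a)\|_q .
\end{displaymath}
We put $\cj_S:=\cc_S^{\infty,\infty}$, and $\cf_S$ is the closure of $\Phi_S$ in $\cj_S$.
\end{Dfn}

For $t>0$ put $Q_t:=tR_t^{1/2}$, $B_t:=SQ_t$ and $E_t:=Q_t^2$. Then $\|B_t\|\le t$, and the positive contractions $Q_t$ converge strongly to $I$ for $t\to\infty$. For any $y$ in $B(H)$ the operator $Q_tyQ_t$ belongs to $\ca_S$, and
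\begin{equation}\label{QyQ}
\delta(Q_tyQ_t)=i(B_tyQ_t-Q_tyB_t^*).
\end{equation}
The operators $E_t$ will serve as cut-off functions. The next lemma says that their derivatives, which are of size $t$, are concentrated at the boundary.

\begin{Lemma}\label{cut}
For $t>0$ we have $\delta(E_t)=\frac t2(P_t-P_{-t})$. Moreover:
\begin{itemize}
\item[(i)] For $a$ in $\ci_S$, $\|\delta(E_t)a\|\le3\|\delta(a)\|$.
\item[(ii)] For $a$ in $\cc_S^{p,q}$, $\|\delta(E_t)a\|_q\le3\|\delta(a)\|_q$, and $\|\delta(E_t)a\|_q\to0$ for $t\to\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $U_{\pm t}=t^{-1}B_t\pm iQ_t$, we get from (\ref{QyQ})
\begin{displaymath}
P_t-P_{-t}=U_{-t}U_{-t}^*-U_tU_t^*=\tfrac{2i}t(B_tQ_t-Q_tB_t^*)=\tfrac2t\,\delta(E_t).
\end{displaymath}
Then (i) follows from Theorem \ref{trace} (iii), applied to $a^*$.

For $a$ in $\cc_S^{p,q}$ put
\begin{displaymath}
m(t):=\sup_{|s|\ge t}\max\big\{\|\delta(a)P_s\|_q,\ \|P_s\delta(a)\|_q\big\}.
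\end{displaymath}
Then $m(t)\le\|\delta(a)\|_q$, and $m(t)\to0$ by Lemma \ref{P} (i), because the finite rank operators are dense in $\cc^q$. By Corollary \ref{closed}, $\rho_\pm(a^*)=0$. We apply (\ref{formula}) to $a^*$ at the points $\pm t$. The integrand has $\cc^q$-norm at most $2m(t)s^{-2}$, and the closed balls of $\cc^q$ are closed for the operator norm. Hence $\|P_{\pm t}a\|_q=\|a^*V_{\pm t}\|_q\le3m(t)/t$, and $\|\delta(E_t)a\|_q\le3m(t)$.
\end{proof}

This lemma will take care of the case $p\le q$. To reach all $p$ and $q$ we use an operator version of the classical truncation argument for Sobolev functions. It is independent of the previous sections, but it gives no uniform bound.

\begin{Lemma}\label{trunc}
Let $g\in C_c^\infty(\br)$, and let $a$ be a self-adjoint element of $\cc_S^{p,q}$. Then $g(a/\eps)\in\ca_S$ for $\eps>0$, and $\|g(a/\eps)a\|_{p,q}\to0$ for $\eps\to0$.
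\end{Lemma}

\begin{proof}
The exponential series gives $e^{isa}\in\ca_S$ and
\begin{displaymath}
\delta(e^{isa})=is\int_0^1e^{irsa}\delta(a)e^{i(1-r)sa}\,dr .
\end{displaymath}
By Fourier inversion, every function in $C_c^\infty(\br)$ then maps $a$ into $\ca_S$. Write $h(x):=xg(x)=\int\hat h(s)e^{isx}ds$ and $a_\eps:=g(a/\eps)a=\eps h(a/\eps)$. Then $\delta(a_\eps)=M_\eps(\delta(a))$, where
\begin{displaymath}
M_\eps(y):=\int_{\br} is\hat h(s)\int_0^1e^{irsa/\eps}\,y\,e^{i(1-r)sa/\eps}\,dr\,ds .
\end{displaymath}
The maps $M_\eps$ have norm at most $\int|s\hat h(s)|\,ds$ on $\cc^q$. If $au=\lambda u$ and $av=\mu v$, then $M_\eps$ multiplies $|u\ra\la v|$ by the number
\begin{displaymath}
\int_0^1h'\big((r\lambda+(1-r)\mu)/\eps\big)\,dr,
\end{displaymath}
which has a limit for $\eps\to0$ by dominated convergence. Since $a$ is compact, these rank one operators span a dense subspace of $\cc^q$. It follows that $\delta(a_\eps)$ converges in $\cc^q$. The spectral theorem shows that $a_\eps\to0$ in $\cc^p$. Since $\delta$ is closed, the limit of $\delta(a_\eps)$ must be $0$.
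\end{proof}

\begin{Thm}\label{approx}
Let $S$ be any closed, densely defined symmetric operator, and let $1\le p,q\le\infty$.
\begin{itemize}
\item[(i)] The algebra $\cc_S^{p,q}$ has a two-sided approximate identity $(e_\nu)$ in $\Phi_S$ with $0\le e_\nu\le I$. In particular $\Phi_S$ is dense in $\cc_S^{p,q}$, and $\cf_S=\cj_S$.
\item[(ii)] If $p\le q$, it can be chosen such that left and right multiplication by $e_\nu$ have norm at most $4$ on $\cc_S^{p,q}$. In this case the Banach space $\cc_S^{p,q}$ has the bounded approximation property.
\end{itemize}
\end{Thm}

\begin{proof}
Let $a_1,\dots,a_n$ be self-adjoint elements of $\cc_S^{p,q}$, and let $b$ be the row $(a_1,\dots,a_n)$. Choose an even $g$ in $C_c^\infty(\br)$ with $0\le g\le1$ and $g=1$ near $0$. We apply Lemma \ref{trunc} to the sum of $n+1$ copies of $S$ and to
\begin{displaymath}
a:=\begin{pmatrix}0&b\\ b^*&0\end{pmatrix}\quad\text{on }H\oplus H^n .
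\end{displaymath}
The positive contraction $I-g(a/\eps)$ has finite rank, and it is block diagonal because $g$ is even. Its first block $e$ belongs to $\Phi_S$. The entries $a_j-ea_j$ form the upper right corner of $g(a/\eps)a$, so they tend to $0$ in $\cc_S^{p,q}$ for $\eps\to0$. So do their adjoints $a_j-a_je$, and (i) is proved.

For (ii) we index the net by pairs $\nu=(t,F)$, where $t\ge1$ and $F$ is a finite dimensional subspace of $H$. The convex hull of the finite rank projections contains an approximate unit for $\cc(H)$ which asymptotically commutes with every operator in $B(H)$, see \cite{Ar}. So we can choose a positive contraction $f$ of finite rank such that
\begin{displaymath}
\|(I-f)|_F\|\le1/t,\qquad\|[B_t,f]\|+t\|[Q_t,f]\|\le1/t .
\end{displaymath}
The operators $e_\nu:=Q_tfQ_t$ lie in $\Phi_S$ and converge strongly to $I$. By (\ref{QyQ}),
\begin{displaymath}
\delta(e_\nu)-f\delta(E_t)=i\big([B_t,f]Q_t-[Q_t,f]B_t^*\big),
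\end{displaymath}
which has norm at most $1/t$. For $a$ in $\cc_S^{p,q}$ we have $\|a\|_q\le\|a\|_p$, and therefore
\begin{displaymath}
\|\delta(e_\nu a)-e_\nu\delta(a)\|_q\le\|\delta(E_t)a\|_q+\|a\|_p/t .
\end{displaymath}
Lemma \ref{cut} (ii) now gives $\|e_\nu a\|_{p,q}\le4\|a\|_{p,q}$ and $e_\nu a\to a$. The same holds for $ae_\nu$, by taking adjoints. The maps $a\mapsto e_\nu ae_\nu$ then have finite rank and norm at most $16$, and they converge pointwise to the identity.
\end{proof}

By \cite{KS3}, the norms $\|e_\nu\|_{p,q}$ themselves cannot be bounded unless $S$ is self-adjoint. For self-adjoint $S$ we have $\ci_S=\ca_S$, and the next theorem is then the one in \cite{KS2}.

\begin{Thm}\label{dual}
The second dual of $\cf_S$ is isometrically isomorphic to $\ci_S$, equipped with the norm $\|a\|+\|\delta(a)\|$.
\end{Thm}

\begin{proof}
The map $a\mapsto(a,\delta(a))$ embeds $\cf_S$ isometrically in $\cc(H)\oplus_1\cc(H)$. So its second dual is the w*-closure $\cw$ of the image in $B(H)\oplus_1B(H)$.

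By (\ref{adj}) and the equality $S^{**}=S$, a pair $(a,b)$ belongs to the graph of $\delta|\ci_S$ if and only if
\begin{displaymath}
\forall\xi,\eta\in\dom S^*:\quad\la\xi,b\eta\ra=i\la S^*\xi,a\eta\ra-i\la\xi,aS^*\eta\ra .
\end{displaymath}
This graph is therefore w*-closed, and it contains $\cw$.

Conversely, let $a\in\ci_S$. The right hand side of (\ref{QyQ}) is w*-continuous in $y$, and $Q_tyQ_t\in\Phi_S$ when $y$ has finite rank. Hence $\cw$ contains the pair $(E_taE_t,\delta(E_taE_t))$. Lemma \ref{cut} (i), for $a$ and $a^*$, gives $\|\delta(E_taE_t)\|\le7\|\delta(a)\|$. Since $E_taE_t\to a$ strongly, (\ref{weak}) shows that these pairs converge to $(a,\delta(a))$ in the w*-topology.
\end{proof}

We turn to the classification. The following observation is known, see \cite{KSb}, and we will use it again in the next section.

\begin{Lemma}\label{between}
If $T$ implements $\delta|\Phi_S$, then $S+\lambda I\subseteq T\subseteq S^*+\lambda I$ for some $\lambda$ in $\bc$.
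\end{Lemma}

\begin{proof}
The operators $|u\ra\la v|$ with $u,v$ in $\dom S$ preserve $\dom T$, so $\dom S\subseteq\dom T$. Their commutators with $T$ give, for $\xi$ in $\dom T$,
\begin{displaymath}
\la v,\xi\ra(T-S)u=\big(\la v,T\xi\ra-\la Sv,\xi\ra\big)u .
\end{displaymath}
One pair with $\la v,\xi\ra=1$ shows that $T-S$ is a scalar $\lambda$ on $\dom S$. Then $\la Sv,\xi\ra=\la v,(T-\lambda I)\xi\ra$ for all $v$ and $\xi$.
\end{proof}

\begin{Thm}\label{classify}
The map $S\mapsto\delta_S|\cj_S$ induces a bijection from the closed, densely defined symmetric operators on $H$, modulo real multiples of $I$, onto the closed, densely defined *-derivations of $\cc(H)$. For each of these derivations, the finite rank operators in the domain form a core.
\end{Thm}

\begin{proof}
Each $\delta_S|\cj_S$ is a derivation of the stated kind. If $S$ and $T$ give the same one, then Lemma \ref{between}, used in both directions, shows that $T=S+\lambda I$, and $\lambda$ must be real.

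Let $\partial$ be a closed, densely defined *-derivation of $\cc(H)$. We repeat the construction of Bratteli and Robinson. As in Lemma \ref{trunc}, the self-adjoint part of $\dom\partial$ is stable under smooth real functions vanishing at $0$. So it contains a non-zero projection $e_0$ of finite rank. By density $e_0(\dom\partial)e_0=e_0B(H)e_0$, and hence $\dom\partial$ contains a projection $e=|\omega\ra\la\omega|$ of rank one. Put $x_u:=|u\ra\la\omega|$, and define
\begin{displaymath}
\dom S:=\{u\,|\,x_u\in\dom\partial\}=(\dom\partial)\omega,\qquad Su:=-i\partial(x_u)\omega .
\end{displaymath}
We use the Leibniz rule three times. From $x_u^*x_v=\la u,v\ra e$ and $e\partial(e)e=0$ we see that $S$ is symmetric. From $x_u=x_ue$ we get $\partial(x_u)=ix_{Su}+x_u\partial(e)$, so $S$ is closed. From $x_{au}=ax_u$ we see that $S$ implements $\partial$.

As $|u\ra\la v|=x_ux_v^*$, we have $\Phi_S\subseteq\dom\partial\subseteq\cj_S$. Since $\partial$ is closed, Theorem \ref{approx} gives $\dom\partial=\cj_S$, with $\Phi_S$ as a core.
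\end{proof}

\begin{rem}
The involution cannot be dispensed with. Let $S$ be the self-adjoint operator on $\ell^2\oplus\ell^2$ which multiplies the $n$-th coordinates by $n$, and put
\begin{displaymath}
X:=\Big\{(x,y)\in\dom S\ \Big|\ \sum n^{-1/2}x_n=0=\sum y_n\Big\}.
\end{displaymath}
This space is dense in $H$ and closed in the graph norm. The elements of $\cj_S$ which preserve $X$ therefore form the domain of a closed, densely defined derivation of $\cc(H)$. Those of finite rank have range in $X$, so their limits in $\cj_S$ map $\dom S$ into $X$. The operator $(x,y)\mapsto(0,(n^{-1/2}x_n))$ lies in the domain, but it does not map $\dom S$ into $X$.
\end{rem}

\section{A derivation without maximal dissipative implementations}

We will first construct an irreducible representation on a space with an indefinite inner product. Then we will find an operator $S$ for which it appears on $\dom S^*/\dom S$.

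Let $K:=L^2(\{-1,1\}^{\bn})$, with respect to the uniform product measure, and let $K_n$ be the subspace of functions of the first $n$ coordinates. Let $s_k$ be multiplication by the $k$-th coordinate. Let $r_k$ be the self-adjoint unitary which changes the sign of the $k$-th coordinate, and $\gamma$ the one which changes all the signs. Then $\gamma$ commutes with each $r_k$ and anticommutes with each $s_k$.

\begin{Dfn}
Let $\cam_n$ be the algebra generated by $s_k,r_k$ for $k\le n$, and let $\cam^{ev}$ be the *-algebra of elements in $\bigcup_n\cam_n$ which commute with $\gamma$. We put $m_n:=s_1+\dots+s_n$, $W_n:=\exp(m_n)$, $W_0:=I$ and
\begin{displaymath}
\pi(a):=W_n^{-1}aW_n\quad\text{for }a\in\cam^{ev}\cap\cam_n .
\end{displaymath}
\end{Dfn}

\noindent
The operator $\pi(a)$ does not depend on $n$, so $\pi$ is a homomorphism. Since $\gamma W_n\gamma=W_n^{-1}$, it satisfies $\pi(a^*)=\gamma\pi(a)^*\gamma$.

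\begin{Prop}\label{dense}
The algebra $\pi(\cam^{ev})$ is dense in $B(K)$ for the weak operator topology.
\end{Prop}

\begin{proof}
Let $\cw$ denote the closure. The self-adjoint unitary $y_n:=r_1\cdots r_n$ agrees with $\gamma$ on $K_n$, so $y_n\to\gamma$ strongly. It anticommutes with $m_n$, and therefore $\pi(y_n)=y_ne^{2m_n}$. The operator $\cosh(2m_n)^{-1}$ belongs to $\cam^{ev}$ and is fixed by $\pi$. So $\cw$ contains
\begin{equation}\label{tanh}
\pi\big(y_n\cosh(2m_n)^{-1}\big)=y_n\big(I+\tanh(2m_n)\big).
\end{equation}

We claim that $\tanh(2m_n)\to0$ weakly. Fix the first $k$ coordinates, and let $c$ be their sum. The variable $m:=m_n-m_k$ is symmetric, so the mean of $\tanh(2m_n)$ over the remaining coordinates equals the mean of
\begin{displaymath}
\tfrac12\big(\tanh(2c+2m)+\tanh(2c-2m)\big).
\end{displaymath}
This is a bounded function of $m$ which vanishes at infinity, and $|m|\to\infty$ in probability for $n\to\infty$. Hence the compression of $\tanh(2m_n)$ to each $K_k$ tends to $0$, and the claim follows.

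The operators in (\ref{tanh}) thus converge weakly to $\gamma$, so $\gamma\in\cw$. The algebra $\cw$ is invariant under $y\mapsto\gamma y^*\gamma$, and we conclude that it is a von Neumann algebra. It contains $\pi(r_k)=r_ke^{2s_k}$, so by polar decomposition it contains $r_k$ and $s_k$. An operator which commutes with all the $s_k$ is a multiplication operator. If it also commutes with all the $r_k$, then it is a scalar by the zero-one law. Hence $\cw=B(K)$.
\end{proof}

We now place the factors $e^{s_k}$ on intervals which shrink so fast that the growth of $W_n$ does not spoil square integrability. Put $\ell_k:=10^{-k}$ and $\theta:=\tanh(1/2)$. For $k\ge1$ choose $\phi_k\ge0$ in $C_c^\infty(\ell_k,\ell_{k-1})$ with $\int\phi_k=1$.

\begin{Dfn}\label{Sdef}
Let $H:=L^2(0,\infty)\otimes K$. The operator $S$ is the closure of
\begin{displaymath}
\tau u:=-i\gamma\Big(u'+2\theta\sum_{k\ge1}\phi_k\,s_k\int\phi_k(x)u(x)\,dx\Big)
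\end{displaymath}
on the algebraic tensor product $C_c^\infty(0,\infty)\odot K$.
\end{Dfn}

\noindent
The sum is locally finite on $(0,\infty)$, and $-i\gamma s_k$ is self-adjoint, so $S$ is symmetric. The domain of $S^*$ consists of those $u$ in $H$ for which the distribution $\tau u$ lies in $H$, and $S^*u=\tau u$. Such a $u$ belongs to the Sobolev space $H^1((\ell_n,\infty),K)$ for every $n$.

\begin{Lemma}\label{Gamma}
For each $u$ in $\dom S^*$ the limit $\Gamma u:=\lim_nW_n^{-1}u(\ell_n)$ exists in $K$, and
\begin{equation}\label{green}
\forall u,v\in\dom S^*:\quad\la u,S^*v\ra-\la S^*u,v\ra=i\la\Gamma u,\gamma\Gamma v\ra .
\end{equation}
The kernel of $\Gamma$ is $\dom S$, and $\Gamma$ has a linear right inverse $\Lambda:K\to\dom S^*$ which is continuous for the graph norm.
\end{Lemma}

\begin{proof}
Each term of the sum in Definition \ref{Sdef} gives a self-adjoint operator which lives on a single interval $(\ell_k,\ell_{k-1})$. So integration by parts, and the identity $W_n\gamma W_n=\gamma$, give
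\begin{equation}\label{parts}
\begin{split}
\int_{\ell_n}^\infty\big(\la u,\tau v\ra-\la\tau u,v\ra\big)dx&=i\la u(\ell_n),\gamma v(\ell_n)\ra\\
&=i\la W_n^{-1}u(\ell_n),\gamma W_n^{-1}v(\ell_n)\ra .
\end{split}
\end{equation}

For $\eta$ in $K$ we define
\begin{displaymath}
w_\eta(x):=\eta+\sum_{k\ge1}\Big(\int_x^\infty\phi_k\Big)(W_k-W_{k-1})\eta .
\end{displaymath}
Then $w_\eta(\ell_n)=W_n\eta$ and $\int\phi_kw_\eta=\frac12(W_k+W_{k-1})\eta$. Since $\tanh(s_k/2)=\theta s_k$, we have $W_k-W_{k-1}=\theta s_k(W_k+W_{k-1})$, and hence $\tau w_\eta=0$. On $(\ell_k,\ell_{k-1})$ the values of $w_\eta$ are convex combinations of $W_{k-1}\eta$ and $W_k\eta$, so
\begin{displaymath}
\int_0^1\|w_\eta(x)\|^2dx\le C^2\|\eta\|^2,\qquad C^2:=\sum_{k\ge1}e^{2k}10^{1-k}<\infty .
\end{displaymath}
Choose a smooth $\chi$ which is $1$ on $(0,1]$ and $0$ on $[2,\infty)$, and put $\Lambda\eta:=\chi w_\eta$. Then $S^*\Lambda\eta=-i\chi'\gamma\eta$, so $\Lambda$ is continuous for the graph norm.

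Let $v\in\dom S^*$ and $m>n$. We use (\ref{parts}) with $u=\Lambda\eta$ at $\ell_m$ and $\ell_n$, subtract, and take the supremum over unit vectors $\eta$. The result is
\begin{displaymath}
\|W_m^{-1}v(\ell_m)-W_n^{-1}v(\ell_n)\|\le C\Big(\int_0^{\ell_n}\|\tau v\|^2dx\Big)^{1/2}.
\end{displaymath}
So $\Gamma v$ exists, and (\ref{green}) is the limit of (\ref{parts}). Clearly $\Gamma\Lambda=I$. Finally, $\dom S=\dom S^{**}$ consists of those $u$ in $\dom S^*$ for which (\ref{green}) vanishes for all $v$. Since $\Gamma$ is surjective, this space is the kernel of $\Gamma$.
\end{proof}

The form $\la\eta,\gamma\eta\ra$ is positive definite on one infinite dimensional subspace and negative definite on another. By (\ref{green}) and Lemma \ref{vN}, both deficiency indices of $S$ are then infinite.

An element $a$ of $\cam^{ev}$ commutes with $\gamma$ and with all but finitely many $s_k$. So $I\otimes a$ belongs to $\ca_S$, and
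\begin{equation}\label{act}
\delta(I\otimes a)=2\theta\sum_k|\phi_k\ra\la\phi_k|\otimes\gamma[s_k,a],\qquad\Gamma(I\otimes a)=\pi(a)\Gamma ,
\end{equation}
where the sum is finite. In particular $\pi_S$ is irreducible. It is unbounded for the operator norm, since $\|\pi(y_n)\|=e^{2n}$.

We want a derivation which takes its values in the C*-algebra on which it is defined, so we pass to an extension. As is done for Toeplitz extensions in \cite{CI}, we add to the symbols $I\otimes a$ an ideal of operators $k$ for which $Sk$ and $kS$ are separately bounded.

\begin{Dfn}
Let $\Phi^\infty$ be the span of the operators $|\phi\ra\la\psi|$ with $\phi,\psi$ in $C_c^\infty(0,\infty)$, and put
\begin{displaymath}
\cb:=\bigcup_n\big(\cam_n+\cam_n\gamma+B(K_n)\big),\qquad\ga_0:=I\otimes\cam^{ev}+\Phi^\infty\odot\cb .
\end{displaymath}
The C*-algebra $\ga$ is the norm closure of $\ga_0$, and $\partial$ is the restriction of $\delta$ to $\{a\in\ga\cap\ca_S\,|\,\delta(a)\in\ga\}$.
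\end{Dfn}

\begin{Thm}\label{noimpl}
The algebra $\ga$ is a unital separable AF-algebra, and $\partial$ is a closed, densely defined *-derivation of $\ga$. The closed, densely defined operators on $H$ which implement $\partial$ are exactly $S+\lambda I$ and $S^*+\lambda I$, for $\lambda$ in $\bc$. All of them have empty resolvent set. In particular $\partial$ is implemented by a symmetric operator, but by no maximal dissipative operator.
\end{Thm}

\begin{proof}
The space $K_n$ reduces $\cam_n$ and $\gamma$, and $\gamma\cam_n\gamma=\cam_n$. So $\cb$ is an increasing union of finite dimensional *-algebras, and each finite subset of $\ga_0$ lies in a finite dimensional *-subalgebra. Hence the separable algebra $\ga$ is AF. It contains $\cc(H)$.

An element $k$ of $\Phi^\infty\odot\cb$ maps $H$ into $\dom S$, and Definition \ref{Sdef} shows that $Sk\in\Phi^\infty\odot\cb$. So $k\in\ca_S$, and $\delta(k)=iSk-i(Sk^*)^*$ lies in $\ga_0$. Together with (\ref{act}) this gives $\ga_0\subseteq\dom\partial$. So $\partial$ is densely defined, and it is closed because $\delta$ is. By (\ref{adj}), all the listed operators implement $\partial$.

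Let $T$ be any implementation. Since $\Phi_S\subseteq\dom\partial$, Lemma \ref{between} allows us to assume that $S\subseteq T\subseteq S^*$, after subtracting a scalar. By Lemma \ref{Gamma}, the space
\begin{displaymath}
L:=\Gamma(\dom T)=\Lambda^{-1}(\dom T)
\end{displaymath}
is closed in $K$, and $\dom T=\Gamma^{-1}(L)$. By (\ref{act}), $L$ is invariant under $\pi(\cam^{ev})$. Proposition \ref{dense} leaves only the possibilities $L=\{0\}$ and $L=K$, that is, $T=S$ and $T=S^*$.

Both deficiency indices are non-zero, so every non-real number lies in the spectrum of $S$ and in that of $S^*$. Spectra are closed, so they equal $\bc$. A maximal dissipative operator has a half plane in its resolvent set, which proves the last statement.
\end{proof}

The example is non-commutative in an essential way, and it says nothing about Phillips' problem for commutative algebras.

\section{Relative spectral triples and their ideals}

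Let $J$ be an ideal in a C*-algebra $A$. A relative unbounded Kasparov module $(\cj\lhd\ca,X,D)$, in the sense of \cite[Definition 2.1]{FGMR}, consists of a representation of $A$ on a Hilbert module $X$, a regular symmetric operator $D$, a dense *-subalgebra $\ca$ of $A$, and a *-ideal $\cj$ of $\ca$ which is dense in $J$. These objects may be graded, and $D$ is then odd. When $X$ is a Hilbert space one speaks of a relative spectral triple.

The algebra $\ca$ must preserve $\dom D$ and have bounded graded commutators with $D$, and $\cj$ must map $\dom D^*$ into $\dom D$. The remaining conditions on $\ca$ ask that its products with two fixed bounded operators be compact, so they pass to norm limits. Let $\overline\ca$ be the closure of $\ca$ for the norm $\|a\|+\|[D,a]\|$. In \cite[Remark 2.8]{FGMR} it is left open whether $\cj$ may be replaced by the whole of $J\cap\overline\ca$.

\begin{Thm}\label{relative}
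For every relative unbounded Kasparov module $(\cj\lhd\ca,X,D)$, the tuple $(J\cap\overline\ca\lhd\overline\ca,X,D)$ is again a relative unbounded Kasparov module.
\end{Thm}

\begin{proof}
Only the condition on $\dom D^*$ needs an argument. Let $a_0$ and $a_1$ be the even and odd parts of an element $a$ of $A$, with $a_1=0$ in the ungraded case. On $X\oplus X$ we put
\begin{displaymath}
S:=\begin{pmatrix}D&0\\0&-D\end{pmatrix},\qquad\hat a:=\begin{pmatrix}a_0&a_1\\a_1&a_0\end{pmatrix}.
\end{displaymath}
The map $a\mapsto\hat a$ is a *-representation of $A$. Up to signs, the entries of $[S,\hat a]$ are the graded commutators of $D$ with $a_0$ and $a_1$. Hence $\hat a\in\ca_S$ for $a$ in $\overline\ca$.

By Theorem \ref{rep}, the maps $a\mapsto\rho_\pm(\hat a)$ extend from $\overline\ca$ to *-representations of $A$. They vanish on $\cj$ by Theorem \ref{trace}, and by continuity they vanish on $J$. For $j$ in $J\cap\overline\ca$, Theorem \ref{trace} then shows that $\hat j\in\ci_S$. So $j_0$ and $j_1$, and hence $j$, map $\dom D^*$ into $\dom D$.
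\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} W. Arveson, {\em Notes on extensions of C*-algebras}, Duke Math. J. {\bf 44} (1977), 329--355.

\bibitem{BR1} O. Bratteli, D. W. Robinson, {\em Unbounded derivations of C*-algebras}, Comm. Math. Phys. {\bf 42} (1975), 253--268.

\bibitem{BR2} O. Bratteli, D. W. Robinson, {\em Operator algebras and quantum statistical mechanics 1}, 2nd ed., Springer-Verlag, 1987.

\bibitem{CI} E. Christensen, C. Ivan, {\em Extensions and degenerations of spectral triples}, Comm. Math. Phys. {\bf 285} (2009), 925--955.

\bibitem{FGMR} I. Forsyth, M. Goffeng, B. Mesland, A. Rennie, {\em Boundaries, spectral triples and K-homology}, J. Noncommut. Geom. {\bf 13} (2019), 407--472. The numbering is that of arXiv:1607.07143.

\bibitem{JP} P. E. T. Jorgensen, G. L. Price, {\em Index theory and second quantization of boundary value problems}, J. Funct. Anal. {\bf 104} (1992), 243--290.

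\bibitem{Ka} T. Kato, {\em Perturbation theory for linear operators}, 2nd ed., Springer-Verlag, 1976.

\bibitem{Ki1} E. Kissin, {\em Dissipative implementations of *-derivations of C*-algebras and representations in indefinite metric spaces}, J. London Math. Soc. {\bf 43} (1991), 451--464.

\bibitem{Ki2} E. Kissin, {\em Indices of unbounded derivations of C*-algebras}, Pacific J. Math. {\bf 152} (1992), 125--150.

\bibitem{KLS} E. Kissin, A. I. Loginov, V. S. Shulman, {\em Derivations of C*-algebras and almost Hermitian representations on $\Pi_k$-spaces}, Pacific J. Math. {\bf 174} (1996), 411--430.

\bibitem{KSb} E. Kissin, V. S. Shulman, {\em Representations on Krein spaces and derivations of C*-algebras}, Longman, 1997.

\bibitem{KS1} E. Kissin, V. S. Shulman, {\em Differential Banach *-algebras of compact operators associated with symmetric operators}, J. Funct. Anal. {\bf 156} (1998), 1--29.

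\bibitem{KS2} E. Kissin, V. S. Shulman, {\em Dual spaces and isomorphisms of some differential Banach *-algebras of operators}, Pacific J. Math. {\bf 190} (1999), 329--360.

\bibitem{KS3} E. Kissin, V. S. Shulman, {\em Differential Schatten *-algebras. Approximation property and approximate identities}, J. Operator Theory {\bf 45} (2001), 303--334.

\bibitem{La} E. C. Lance, {\em Hilbert C*-modules}, Cambridge University Press, 1995.

\bibitem{Ph} R. S. Phillips, {\em The extension of dual subspaces invariant under an algebra}, Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960), 1961, 366--398.

\bibitem{Po} R. T. Powers, {\em An index theory for semigroups of *-endomorphisms of $B(H)$ and type II$_1$ factors}, Canad. J. Math. {\bf 40} (1988), 86--114.

\end{thebibliography}
\end{document}
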